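\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\dOm}{\partial\Omega}
\newcommand{\dn}{\partial_{\nu}}
\newcommand{\io}{\int_\Omega}
\newcommand{\norm}[2][\infty]{\|#2\|_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Stationary solutions to a chemotaxis--consumption model by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\small
Braukhoff and Lankeit proved that in a smoothly bounded domain $\Om\subset\mathbb{R}^N$, $N\ge1$, the system
\[
\begin{cases}
0=\Delta n-\nabla\cdot(n\nabla c),\\
0=\Delta c-nc,
\end{cases}
\]
with no flux of $n$ through the boundary and the Robin condition $\dn c=(\gamma-c)g$, has exactly one solution of each positive mass $\io n$, and that this solution is positive and non-constant. Their proof, like later ones for other boundary conditions, solves a family of auxiliary nonlinear problems and then studies the dependence on the parameter.

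We give a short proof of the full theorem that needs no such family. An iteration of linear problems, in which the mass is normalized at every step, is a contraction in the supremum norm for data of any size. Existence and uniqueness then both follow from Banach's fixed point theorem.
\end{abstract}

\section{Introduction}

\subsection{The model and its boundary condition}

Aerobic bacteria in a drop of water swim towards oxygen and use it up. If the motion of the water is neglected in the model of Tuval et al.\ \cite{tuval}, the bacterial density $n$ and the oxygen concentration $c$ obey
\[
n_t=\Delta n-\nabla\cdot(n\nabla c),\qquad c_t=\Delta c-nc.
\]
Under homogeneous Neumann conditions the oxygen is never replenished, and the known large-time results describe convergence to constants; see \cite{TW} and the survey \cite{survey}. To account for exchange with the surrounding air, Braukhoff \cite{braukhoff} used a Robin condition involving a saturation level $\gamma$ and an absorption rate $g$, which may vanish where the drop touches a solid. The steady states then solve
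\begin{equation}\label{system}
\begin{cases}
0=\Delta n-\nabla\cdot(n\nabla c)&\text{in }\Om,\\
0=\Delta c-nc&\text{in }\Om,\\
\dn c=(\gamma-c)g&\text{on }\dOm,\\
\dn n=n\,\dn c&\text{on }\dOm,
\end{cases}
\end{equation}
where $\nu$ is the outward unit normal.

\subsection{Previous work on the stationary problem}

Unique solvability of \eqref{system} for prescribed mass is due to Braukhoff and Lankeit \cite{BL}. They write $n=\alpha e^c$ and, for each fixed $\alpha$, obtain a solution $c_\alpha$ of
\begin{equation}\label{local}
\Delta c=\alpha ce^c
\end{equation}
from the Leray--Schauder theorem. By estimating difference quotients they show that $c_\alpha$ is differentiable in $\alpha$, and a bound on the derivative proves that $\alpha\mapsto\alpha\io e^{c_\alpha}$ is bijective. The same plan is followed for Dirichlet data in \cite[Sec.~7]{LW}, and for a prescribed inflow by Heihoff and Knosalla \cite{HK}, who get differentiability from the implicit function theorem. Steady states for other laws of bacterial motion are studied in \cite{AL,CLWY,CLS}.

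The shortest earlier argument that we know, and the one closest to ours, was given for Dirichlet data by Lee, Wang and Yang \cite[Sec.~3]{LWY}. They solve \eqref{local} by monotone iteration, prove by comparison that $c_\alpha$ depends continuously on $\alpha$, and reach the given mass by the intermediate value theorem. Uniqueness is a separate argument in two steps. It rests on the observation that $e^{c_1}/\io e^{c_1}\ge e^{c_2}/\io e^{c_2}$ at a maximum point of $c_1-c_2$.

\subsection{Statement of the result and plan of the proof}

Throughout, we work under the hypotheses of \cite{BL}: $N\ge1$, $\beta\in(0,1)$, $\gamma>0$,
\begin{gather}
\Om\subset\mathbb{R}^N\text{ is a bounded domain of class }C^{2+\beta},\label{cond:Om}\\
g\in C^{1+\beta}(\Ombar),\qquad g\ge0\text{ and }g\not\equiv0\text{ on }\dOm.\label{cond:g}
\end{gather}
Our aim is a new proof of \cite[Theorem 1.1]{BL}. Note that no sign is imposed on $n$ or $c$ in its uniqueness assertion.

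\begin{theorem}\label{thm:main}
Assume \eqref{cond:Om} and \eqref{cond:g}, and let $\gamma>0$ and $m>0$. Then \eqref{system} has one and only one solution $(n,c)\in(C^2(\Om)\cap C^1(\Ombar))^2$ with $\io n=m$. Both $n$ and $c$ are positive in $\Ombar$, and neither is constant.
\end{theorem}

We never solve \eqref{local} for a given $\alpha$. Instead, we keep $m$ fixed and iterate the linear problem
\[
\lambda c_{k+1}-\Delta c_{k+1}=\Big(\lambda-\frac{me^{c_k}}{\io e^{c_k}}\Big)c_k,\qquad \dn c_{k+1}=(\gamma-c_{k+1})g,
\]
with a large constant $\lambda$. The derivative of the right-hand side in a direction $h$ is a combination of $h$ and of an average of $h$, with nonnegative coefficients whose sum stays below $\lambda$. Since solving the linear problem gains a factor $1/\lambda$ in the supremum norm, the iteration contracts. This one computation, \eqref{key} below, replaces the solution of the auxiliary problems, the study of their dependence on $\alpha$, the matching of the mass and the separate proof of uniqueness. The only results on elliptic equations that we quote are linear ones from \cite{GT}.

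Adding $\lambda c$ to both sides is the usual device of monotone iteration \cite{sattinger}. The way in which positivity produces a contraction is familiar from Blackwell's criterion \cite{blackwell}. The favourable sign of the nonlocal term already underlies the observation of \cite{LWY} mentioned above. What we add is that this sign yields a global contraction, and hence existence as well as uniqueness.

Section \ref{sec:prelim} collects the linear theory. Section \ref{sec:scalar} solves the nonlocal equation for $c$, and Section \ref{sec:system} returns to the system. For completeness, Section \ref{sec:shape} derives the companion result \cite[Theorem 1.2]{BL}:

\begin{theorem}\label{thm:convex}
If $\Om=B_R(0)$ and $g$ is a positive constant, then the functions $n$ and $c$ of Theorem \ref{thm:main} are strictly convex.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

We write $\norm{\cdot}$ for the supremum norm on $\Ombar$ and $[u]_\beta:=\sup_{x\ne y}|u(x)-u(y)|/|x-y|^\beta$. By \eqref{cond:Om}, $C^1(\Ombar)$ embeds continuously into the space of Lipschitz functions on $\Ombar$, and so into $C^\beta(\Ombar)$. For $N=1$, the results quoted from \cite{GT} are elementary facts about linear ordinary differential equations.

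All our comparison arguments use the following standard form of the maximum principle.

\begin{lemma}\label{lem:mp}
Let $a\in C^0(\Ombar)$ be positive and $b\in C^0(\Ombar;\mathbb{R}^N)$. If $u\in C^2(\Om)\cap C^1(\Ombar)$ satisfies
\[
-\Delta u+b\cdot\nabla u+au\ge0\quad\text{in }\Om,\qquad \dn u+gu\ge0\quad\text{on }\dOm,
\]
then either $u>0$ in $\Ombar$ or $u\equiv0$.
\end{lemma}

\begin{proof}
Suppose that $u(x_0)=\min_{\Ombar}u\le0$. By the strong maximum principle and Hopf's lemma \cite[Theorem 3.5 and Lemma 3.4]{GT}, a non-constant solution of the first inequality can attain a nonpositive minimum only at a boundary point, and $\dn u<0$ there. At such a point, however, the second inequality gives $\dn u\ge-gu\ge0$. Thus $u$ is a nonpositive constant, and $au\ge0$ forces $u\equiv0$.
\end{proof}

We also need to solve one linear problem with fixed coefficients.

\begin{lemma}\label{lem:linear}
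Let $\lambda>0$. For every $f\in C^\beta(\Ombar)$, the problem
\begin{equation}\label{linear}
\lambda u-\Delta u=f\quad\text{in }\Om,\qquad \dn u+gu=\gamma g\quad\text{on }\dOm
\end{equation}
has a unique solution $u\in C^2(\Om)\cap C^1(\Ombar)$. It belongs to $C^{2+\beta}(\Ombar)$, and with $C$ independent of $f$,
\[
\norm[C^{2+\beta}(\Ombar)]{u}\le C\big(1+\norm{u}+\norm{f}+[f]_\beta\big).
\]
\end{lemma}

\begin{proof}
For existence in $C^{2+\beta}(\Ombar)$ see \cite[Theorem 6.31]{GT} and the remark following it, which allows $g$ to have zeros. The estimate is \cite[Theorem 6.30]{GT}. Uniqueness follows by applying Lemma \ref{lem:mp} to $\pm(u_1-u_2)$ for two solutions $u_1,u_2$.
\end{proof}

\section{The scalar equation}\label{sec:scalar}

Fix $m>0$. For $c\in C^0(\Ombar)$ let
\[
n[c]:=\frac{me^c}{\io e^c},
\]
which is a positive function of mass $m$. This section concerns solutions $c\in C^2(\Om)\cap C^1(\Ombar)$ of
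\begin{equation}\label{scalar}
\begin{cases}
\Delta c=n[c]\,c&\text{in }\Om,\\
\dn c=(\gamma-c)g&\text{on }\dOm.
\end{cases}
\end{equation}

\subsection{\textit{A priori} bounds and the fixed point problem}

We first determine the range of any solution.

\begin{lemma}\label{lem:bounds}
Every solution of \eqref{scalar} satisfies $0<c<\gamma$ in $\Ombar$.
\end{lemma}

\begin{proof}
With $a:=n[c]>0$ we have
\begin{align*}
(a-\Delta)c&=0, & (\dn+g)c&=\gamma g,\\
(a-\Delta)(\gamma-c)&=\gamma a, & (\dn+g)(\gamma-c)&=0.
\end{align*}
So Lemma \ref{lem:mp} applies to $c$ and to $\gamma-c$. Neither vanishes identically, because $\gamma g\not\equiv0$ on $\dOm$ and $\gamma a>0$.
\end{proof}

Accordingly, we set
\[
X:=\{c\in C^\beta(\Ombar)\mid 0\le c\le\gamma\},\qquad
\delta:=\frac{m}{|\Om|}e^{-\gamma},\qquad
\lambda:=\frac{m}{|\Om|}(1+\gamma)e^{\gamma}.
\]
Every $c\in X$ satisfies $|\Om|\le\io e^c\le e^\gamma|\Om|$, and therefore
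\begin{equation}\label{nbounds}
\delta\le n[c]\le(1+c)\,n[c]\le\lambda.
\end{equation}
For $c\in X$ let $\Phi(c)$ be the solution of \eqref{linear} with right-hand side
\[
F(c):=(\lambda-n[c])\,c\in C^\beta(\Ombar).
\]
By Lemmas \ref{lem:linear} and \ref{lem:bounds}, the solutions of \eqref{scalar} are exactly the fixed points of $\Phi$ in $X$.

\subsection{The contraction estimate}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:contraction}
The map $\Phi$ takes $X$ into itself, and for all $c_0,c_1\in X$,
\[
\norm{\Phi(c_1)-\Phi(c_0)}\le q\,\norm{c_1-c_0},\qquad\text{where }q:=1-\frac{\delta}{\lambda}=1-\frac{e^{-2\gamma}}{1+\gamma}\in(0,1).
\]
\end{lemma}

\begin{proof}
For $c\in X$, \eqref{nbounds} gives $0\le F(c)\le\lambda\gamma$. Hence Lemma \ref{lem:mp}, with $a=\lambda$ and $b=0$, applies to $\Phi(c)$ and to $\gamma-\Phi(c)$, and shows that $\Phi(c)\in X$.

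Now let $h:=c_1-c_0$, and for $s\in[0,1]$ put
\[
c_s:=c_0+sh\in X,\qquad n_s:=n[c_s],\qquad \bar h_s:=\frac1m\io n_sh.
\]
As $n_s/m$ is a probability density, $|\bar h_s|\le\norm{h}$. At each point of $\Ombar$ we have $\frac{d}{ds}n_s=n_s(h-\bar h_s)$, so that
\begin{equation}\label{key}
\frac{d}{ds}F(c_s)=(\lambda-n_s-c_sn_s)\,h+c_sn_s\,\bar h_s.
\end{equation}
By \eqref{nbounds}, the coefficients of $h$ and $\bar h_s$ are both nonnegative, and their sum is $\lambda-n_s\le\lambda-\delta=\lambda q$. Integration over $s$ yields
\[
|F(c_1)-F(c_0)|\le\lambda q\norm{h}.
\]
The two functions $u:=q\norm{h}\pm(\Phi(c_1)-\Phi(c_0))$ therefore satisfy $\lambda u-\Delta u\ge0$ in $\Om$ and $\dn u+gu=gq\norm{h}\ge0$ on $\dOm$. By Lemma \ref{lem:mp}, both are nonnegative.
\end{proof}

\subsection{Unique solvability}

Since $X$ is not complete in the supremum norm, we apply Banach's theorem on subsets that are.

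\begin{lemma}\label{lem:solvable}
Problem \eqref{scalar} has exactly one solution $c\in C^2(\Om)\cap C^1(\Ombar)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:contraction}, $\Phi$ has at most one fixed point in $X$. For $L\ge1$, the set $X_L:=\{c\in X\mid[c]_\beta\le L\}$ is nonempty and closed in $C^0(\Ombar)$. Banach's theorem thus provides a fixed point as soon as $\Phi(X_L)\subset X_L$ for some $L$.

Let $c\in X_L$ and $u:=\Phi(c)$. We have $F(c)=\varphi\circ c$, where $\varphi(z)=\lambda z-\alpha ze^z$ and $\alpha=m/\io e^c\le m/|\Om|$. As $0\le\varphi'\le\lambda$ on $[0,\gamma]$, it follows that $[F(c)]_\beta\le\lambda L$. Also $0\le F(c)\le\lambda\gamma$ and $0\le u\le\gamma$. By Lemma \ref{lem:linear}, $u$ has Lipschitz constant at most $KL$, with $K$ independent of $c$ and $L$. Consequently
\[
|u(x)-u(y)|\le\min\{\gamma,\,KL|x-y|\}\le\gamma^{1-\beta}(KL)^\beta|x-y|^\beta\qquad\text{for }x,y\in\Ombar.
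\]
Since $\beta<1$, we have $\gamma^{1-\beta}(KL)^\beta\le L$ for large $L$, and then $\Phi(X_L)\subset X_L$.
\end{proof}

The proof is constructive. For any $c_0\in X$, Lemma \ref{lem:contraction} gives $\norm{\Phi^k(c_0)-c}\le\gamma q^k$, and this bound does not depend on $m$, $g$ or $\Om$.

\section{The system: existence and uniqueness}\label{sec:system}

It remains to see that the equation for $n$ forces $n=n[c]$. This is well known (cf.\ \cite[Lemma 4.1]{BL}). We include a proof based on the standard substitution $ne^{-c}$, which is also used in \cite{HK}.

\begin{lemma}\label{lem:reduction}
Let $n,c\in C^2(\Om)\cap C^1(\Ombar)$. Then
\begin{equation}\label{neq}
\Delta n-\nabla\cdot(n\nabla c)=0\ \text{ in }\Om,\qquad \dn n=n\,\dn c\ \text{ on }\dOm,\qquad \io n=m
\end{equation}
holds if and only if $n=n[c]$.
\end{lemma}

\begin{proof}
For $v:=ne^{-c}$ we have $\nabla n-n\nabla c=e^c\nabla v$. If $n=n[c]$, then $v$ is constant and \eqref{neq} follows. Conversely, \eqref{neq} gives $\Delta v+\nabla c\cdot\nabla v=0$ in $\Om$ and $\dn v=0$ on $\dOm$. The nonnegative function $u:=v-\min_{\Ombar}v$ then satisfies the hypotheses of Lemma \ref{lem:mp} with $a=1$ and $b=-\nabla c$. It has a zero, so $u\equiv0$. Thus $v$ is constant, and $\io n=m$ shows that $v=m/\io e^c$.
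\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:reduction}, a pair $(n,c)\in(C^2(\Om)\cap C^1(\Ombar))^2$ solves \eqref{system} with $\io n=m$ if and only if $n=n[c]$ and $c$ solves \eqref{scalar}. By Lemma \ref{lem:solvable} there is exactly one such pair. We have $n=n[c]>0$ in $\Ombar$, and $c>0$ in $\Ombar$ by Lemma \ref{lem:bounds}. Finally, $\Delta c=nc>0$ shows that $c$ is not constant, and hence neither is $n[c]$.
\end{proof}

\section{The shape of the solution in a ball}\label{sec:shape}

We take the integral formula for the radial derivative from \cite[Lemma 5.2]{BL} and read off the Hessian from it.

\begin{proof}[Proof of Theorem \ref{thm:convex}]
By uniqueness, $c$ is invariant under orthogonal maps, so $c(x)=w(|x|)$ with $w>0$ and $w'(0)=0$. With $\alpha:=m/\io e^c$, the equation reads $(r^{N-1}w')'=\alpha r^{N-1}we^w$. Integration gives
\[
w'(r)=r\psi(r),\qquad \psi(r):=\alpha\int_0^1t^{N-1}w(rt)e^{w(rt)}\,dt>0.
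\]
Hence $w'\ge0$, which in turn implies $\psi'\ge0$. From $\nabla c(x)=\psi(|x|)x$ we obtain
\[
D^2c(x)=\psi(|x|)I+\psi'(|x|)\frac{x\otimes x}{|x|}\ge\psi(0)I\qquad\text{for }x\ne0,
\]
and the lower bound extends to $x=0$ by continuity. So $D^2c$ and $D^2n=n\,(D^2c+\nabla c\otimes\nabla c)$ are positive definite throughout $\Om$.
\end{proof}

\end{document}
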